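\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\pp}{\operatorname{pp}}
\newcommand{\dd}{\mathrm{d}}
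\newcommand{\dlog}{\mathrm{d}_{\log}}

\begin{document}

\title[Field of Norms and Hilbert Symbol of Formal Groups]
{The Field-of-Norms Functor and the Hilbert Symbol of Formal Groups
over Higher Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a residue formula for the Hilbert symbol of any formal group
of finite height over the valuation ring of a higher local field of
mixed characteristic. The formula holds for every prime $p$ and along
every strictly deeply ramified tower. For the multiplicative group it
removes the admissibility condition and the condition $p>2$ from a
theorem of Abrashkin and Jenni. For odd $p$ we deduce a formula of
Vostokov's type on the whole Milnor $K$-group.
\end{abstract}
\maketitle

\section*{Introduction}

We fix a prime $p$, which may be $2$, and integers $M,N\ge1$. The
letter $\sigma$ denotes the Frobenius of Witt vectors. The notation
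set up here remains in force to the end of the paper.

Let $F$ be an $N$-dimensional local field of characteristic $0$ whose
first residue field has characteristic $p$. Let $v$ be its first
valuation, with $v(p)=1$, and let $C$ be the completion of $\bar F$.
The symbols $O_L$ and $\m_L$ always refer to this rank one valuation.

Let $F=F_0\subset F_1\subset\cdots$ be a strictly deeply ramified
(SDR) tower $F_\bullet$ of finite extensions. Thus there is a $c\in(0,1]$ such
that, for all large $n$, the degree $[F_{n+1}:F_n]$ is $p^N$, the
last residue field of $F_n$ is a fixed field $k$, and $F_n$ has local
parameters $\pi_i^{(n)}$ with
$v\big((\pi_i^{(n+1)})^p-\pi_i^{(n)}\big)\ge c$. Let $K$ be the
completion of $F_\infty=\bigcup F_n$ and let
$\cF=k((\bar t_N))\dots((\bar t_1))$ be the field of norms of the
tower \cite{Sch}. The tilt $K^\flat$ is the completed perfection of
$\cF$, and the absolute Galois groups $\Gamma_K$ and $\Gamma_\cF$ are
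identified. Put
$$t_i=[\bar t_i],\qquad A=W(O_{K^\flat}),\qquad \n=W(\m_{K^\flat}),$$
and let $\gamma:A\to O_K$ be Fontaine's surjection. The ring $A$
contains $\fS=W(k)\{\{t_N\}\}\dots\{\{t_2\}\}[[t_1]]$. The $p$-adic
completion $O(\cF)$ of $\fS[1/t_1]$ is a Cohen ring of $\cF$.

Let $G$ be a commutative formal group law over $O_F$, of dimension
$d$ and finite height $h$. Suppose that $G[p^M]\subset G(\m_K)$. For
$x\in G(\m_K)$ and $\beta\in K_N(\cF)$ put
$$(x,\beta)^{F_\bullet}_M=\rec_\cF(\beta)(y)-_Gy\in G[p^M],
\qquad [p^M]y=x,$$
where $\rec$ is the reciprocity map. The Hilbert symbols
$(\ ,\ )_M^{F_n}$ of the fields $F_n$ are defined in the same way. We
show in Section \ref{S2} that $(\ ,\ )_M^{F_\bullet}$ is their limit.
Our formula for it is built from three objects.

$\bullet$ \emph{The rings $\cL_r$.}
Let $\kappa$ be the residue field of $K^\flat$. Elements of
$A[1/pt_1]$ are series $w=\sum c_at_1^a$ with $a\in\Z[1/p]$ and
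$c_a\in W(\kappa)[1/p]$. For $r>0$ let $\cL_r$ be the completion of
this ring for the valuation
$$\nu_r(w)=\inf_a\big(a\,v(\bar t_1)+r\,v(c_a)\big).$$
Write $w=w_-+w_+$, where $w_-$ collects the terms with $a\le0$. We
call $w$ \emph{positive} if $w_-=0$. On positive series we have the
operator $\Sigma=\sum_{i\ge0}\sigma^i$.

$\bullet$ \emph{The Witt symbol.}
Suppose $w\in W_M(K^\flat)$, or $w\in\cL_r$ and $\nu_r(w)>-r$. Then
$\sigma^n(w_-)$ lies in $O(\cF)/p^M$ for $n\gg0$. For
$\beta=\{b_1,\dots,b_N\}$ and any lifts $\hat b_i\in O(\cF)$, put
$$[w,\beta)_M=\Tr\Res\big(\sigma^n(w_-)\,
\dlog\hat b_1\wedge\dots\wedge\dlog\hat b_N\big)\in\Z/p^M,\quad n\gg0.$$
Here $\Tr=\Tr_{W(k)/\Z_p}$ and $\Res$ is the $N$-dimensional residue.

$\bullet$ \emph{The logarithm $\ell_G$.}
Lift $G$ along $\gamma$ to a formal group law $\hat G$ over $A$, with
logarithm $l$. For a series $g(X)$ put $\Delta g=g^\sigma(X^p)$.
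Complete $l$ to a column $m=\binom{l}{m'}$ of $h$ series that generate
the quasi-logarithms of $\hat G$ modulo integral series
(Subsection \ref{S3.1}). For $d=1$ one can take
$m=(l,\Delta l/p,\dots,\Delta^{h-1}l/p)^{\mathrm t}$. There is a unique
$B\in M_h(A)$ such that $m-B\binom{\Delta l/p}{\Delta m'}$ is integral.
On columns $y$ of length $h$ and on points $\hat x\in\n^d$ define
$$\varphi(y)=B\begin{pmatrix}p^{-1}I_d&0\\0&I_{h-d}\end{pmatrix}\sigma(y),
\qquad \ell_G(\hat x)=m(\hat x)-\varphi(m(\hat x))\in\n^h .$$

Our main result is the following.

\begin{Thm}\label{T1}
Let $F_\bullet$ be any SDR tower with $G[p^M]\subset G(\m_K)$. Let
$o_1,\dots,o_h$ be a basis of $G[p^M]$, let $x\in G(\m_K)$, and let
$\hat o_j,\hat x\in\n^d$ be any lifts. If $r<p$ is close enough to
$p$, then the matrix
$$\cV=p^M\big(m(\hat o_1),\dots,m(\hat o_h)\big)$$
is invertible over $\cL_r$, and for all $\beta\in K_N(\cF)$
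$$(x,\beta)_M^{F_\bullet}=\sum_ja_jo_j,\qquad
(a_1,\dots,a_h)^{\mathrm t}=[w,\beta)_M .$$
The column $w$ satisfies $\nu_r(w)>-r$ and is given as follows.

{\rm a)} If $p>2$, then $w=w_0:=\cV^{-1}\ell_G(\hat x)$.

{\rm b)} If $p=2$, start from $w_0$ and $J_0=\cV^{-1}\varphi(\cV)$, put
$\Theta_n=\Sigma((J_n)_+)$ and $y_n=\Sigma((w_n)_+)$, and define
\begin{align*}
J_{n+1}&=(1-\Theta_n)J_n(1-\sigma\Theta_n)^{-1},\\
w_{n+1}&=(1-\Theta_n)\big((w_n)_-+(J_n-1)\sigma y_n\big).
\end{align*}
Then $w=w_n$ for any $n$ with $(n+1)\,\nu_r(J_0-1)\ge Mr$. Such $n$
always exist, and $n=1$ suffices if $M\ge2$.
\end{Thm}

For the multiplicative group there is a closed form for every $p$,
and any unit of $A$ may be used as a lift. For a unit $u$ put
$$\ell(u)=\tfrac1p\log(u^p/\sigma u),\qquad
\delta(u)=\tfrac1p(\sigma u/u^p-1).$$

\begin{Thm}\label{T2}
Let $F_\bullet$ be any SDR tower such that $F_\infty$ contains a
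primitive $p^M$-th root of unity $\zeta$. Choose a lift
$\hat\zeta\in1+\n$ and put $H=\hat\zeta^{p^M}-1$. For $u\in A^*$ and
$\beta\in K_N(\cF)$ we have
$(\gamma(u),\beta)_M^{F_\bullet}=\zeta^{[w,\beta)_M}$, where
\begin{align*}
w&=\frac{\ell(u)}H+\frac{\ell(u)}2&&\text{if }p>2,\\
w&=\frac{\ell(u)+2^{M-1}\vartheta}H+
\frac{\ell(u)+\delta(u)-\sigma\delta(u)}2&&\text{if }p=2.
\end{align*}
Here $\vartheta=\delta(u)\delta(\hat\zeta)$ if $M=1$, and
$\vartheta=\delta(u)\delta(\hat\zeta)+\delta(u)^2\delta(\hat\zeta)^2$
if $M\ge2$.
\end{Thm}

The elements $\gamma(u)$ represent all classes of $K^*/K^{*p^M}$.
Abrashkin and Jenni \cite[Theorem 0.1]{AJ} proved a formula of this
kind under two further hypotheses: $p>2$, and the tower is
$\omega$-admissible. The second one asks that $cp^\omega>2/(p-1)$ and
that $F_\omega$ contain the $p^{M+\omega}$-th roots of unity. Their
lifts are the Artin--Hasse--Shafarevich exponentials $u$ of series $f$
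in the ideal $\m^0\subset\fS$ of series with lexicographically
positive exponents. For such $u$ we have $\ell(u)=f$, and the second
summand of $w$ lies in $\m^0$ and contributes nothing. So for odd $p$
we obtain $[f/H,\beta)_M$, which is their formula with $H$ in place of
their $H_\omega$. The hypothesis that remains in Theorems \ref{T1} and
\ref{T2} is the one needed to define the symbol.

A single tower only sees universal norms. To reach all of $K_N(F)$, fix
local parameters $\pi_1,\dots,\pi_N$ of $F$ and take the tower
$F_n=F(\pi_1^{1/p^n},\dots,\pi_N^{1/p^n})$, called very special in
\cite{AJ}. Then $\gamma(t_i)=\pi_i$ and $\gamma(\fS)=O_F$. Choose
$\hat G$ and $m$ over $\fS$. Differentiating the coefficients of $m$
gives $\dd m\equiv\Pi m$ modulo integral series, for a unique matrix
$\Pi$ of $1$-forms. Put $\nabla y=\dd y-\Pi y$.

\begin{Thm}\label{T3}
Suppose $p>2$ and $G[p^M]\subset G(\m_F)$. Take
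$\hat o_j,\hat x\in(t_1\fS)^d$ and $u_1,\dots,u_N\in\fS[1/t_1]^*$. Put
$\omega_i=\dlog u_i$, $\eta_i=(\sigma/p)\dlog u_i$ and
\begin{multline*}
\Omega=\ell_G(\hat x)\,\omega_1\wedge\dots\wedge\omega_N\\
+\sum_{i=1}^N(-1)^i\ell(u_i)\,\nabla\varphi(m(\hat x))\wedge
\eta_1\wedge\dots\wedge\eta_{i-1}\wedge\omega_{i+1}\wedge\dots\wedge\omega_N .
\end{multline*}
Then $(\gamma\hat x,\{\gamma u_1,\dots,\gamma u_N\})^F_M$ has coordinates
$\Tr\Res(\cV^{-1}\Omega)\bmod p^M$ in the basis $o_1,\dots,o_h$.
\end{Thm}

For $p=2$, Theorem \ref{T1} also determines the symbol on all of
$G(\m_F)\times K_N(F)$, but only as a finite sum of residues in
different coordinates (Subsection \ref{S5.4}). We do not obtain a
single residue in that case.

For the multiplicative group, complete residue formulae are due to
Br\"uckner and Vostokov, to Henniart \cite{He} for $p=2$, and in higher
dimension to Vostokov \cite{Vo1} and Belyaeva--Vostokov \cite{BV}.
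Abrashkin \cite{Ab2} and Tavares Ribeiro \cite{TR} proved Theorem
\ref{T3} for $N=1$ and $G$ defined over $W(k)$. Complete formulae are
also known for Lubin--Tate and Honda formal modules, including
isogenies other than $[p^M]$, which we do not treat; see the survey
\cite{Vo2}. For general groups over ramified rings, the formulae known
to us are those of Benois \cite{Be}, Fukaya \cite{Fu} and Fl\'orez
\cite{Fl}. They are of Artin--Hasse--Sen type and restrict the
arguments of the symbol. As far as we know, Theorems \ref{T1} and
\ref{T3} are new for general $G$ already when $N=1$.

The passage from Kummer theory to Witt theory goes back to Fontaine and
Abrashkin \cite{Ab1}, and the matrix $\cV$ comes from \cite{Ab2}. We use
quasi-logarithms as in \cite{Fo,Kz}, functional equations as in
\cite{Ha}, and periods as in \cite{Co}. Inverting the period matrix by
duality is Faltings' method \cite{Fa}. Generalised power series and
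successive changes of basis are used as in \cite{Ke}. The proof of
Theorem \ref{T3} combines the classical reduction to prime elements
with the idea, familiar from Kato's syntomic approach \cite{Ka2}, that
the choice of Frobenius lift matters only up to homotopy.

Section \ref{S1} introduces rings of series and their principal parts.
Section \ref{S2} compares the class field theories of $\cF$ and of the
$F_n$. Section \ref{S3} studies quasi-logarithms and periods of
$\hat G$. Theorems \ref{T1} and \ref{T2} are proved in Section
\ref{S4}, and Theorem \ref{T3} in Section \ref{S5}.

\section{Preliminaries}\label{S1}

\subsection{Rings of series}\label{S1.1}
Put $A_C=W(O_{C^\flat})$ and $\n_C=W(\m_{C^\flat})$. The field
$\HH=\bar\kappa((\bar t_1^{\,\Q}))$ of series with well-ordered support
is complete and algebraically closed, and it contains $K^\flat$. Fix an
isometric $K^\flat$-embedding $C^\flat\subset\HH$. We have
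$W_n(\HH)=W_n(\bar\kappa)((t_1^{\Q}))$, so $\nu_r$ is defined on
$W(O_\HH)[1/pt_1]$. Completing $A_C[1/pt_1]$ and $W(O_\HH)[1/pt_1]$
gives rings $\cL_r\subset\cL_r^C\subset\cL_r^\HH$. Their elements are
formal series in $t_1$, multiplied by convolution. In terms of
Teichm\"uller expansions,
\begin{equation}\label{E1.1}
\nu_r\Big(\sum p^n[x_n]\Big)=\inf_n\big(rn+v(x_n)\big).
\end{equation}
Hence $\Gamma_K$ acts isometrically on $\cL_r^C$ and fixes $\cL_r$. For
a matrix, $\nu_r$ means the minimum over the entries.

The operators $w\mapsto w_\pm$ preserve $\cL_r$ and $\cL_r^\HH$ and do
not decrease $\nu_r$. The map $\sigma$ acts on all formal series,
commutes with these operators, and sends $\cL^C_{r/p}$ onto $\cL_r^C$.
If $w$ is positive, then $\nu_r(\sigma w)\ge\nu_r(w)$ and
$\sigma^nw\to0$. So on positive series $\Sigma$ is inverse to
$1-\sigma$ and does not decrease $\nu_r$.

The graded ring of $\nu_r$ on $\cL_r^\HH$ is the group algebra
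$\bar\kappa[\Q\times\Z]$, whose units are monomials. So a unit of
$\cL_r^\HH$ has the form $c_at_1^a(1-y)$, where $c_at_1^a$ is one of its
terms and $\nu_r(y)>0$. Its inverse is a geometric series. In
particular, an element of $\cL_r$ that is invertible in $\cL_r^C$ is
invertible in $\cL_r$.

\subsection{The period of the multiplicative group}
Let $\varepsilon\in O_{C^\flat}$ be a compatible system of primitive
$p^n$-th roots of unity. Put
$$\mu=[\varepsilon]-1,\qquad \mu_1=\sigma^{-1}\mu,\qquad
\xi=\mu/\mu_1,\qquad \bt=\log[\varepsilon].$$
The element $\xi$ generates the kernel of $\gamma:A_C\to O_C$. For
$r>1$ it is a unit of $\cL^C_r$ with $\nu_r(\xi)=1$. Its image in
$A_C/\n_C=W(\bar\kappa)$ is $p$, so $\xi A_C\cap\n_C=\xi\n_C$. Every
element $a$ of the maximal ideal of $A_C$ has $\nu_r(a)>0$.

Let $\cL^+$ be the closure of $A_C[1/p]$ in $\cL_p^C$. On it
$\nu_r\ge(r/p)\nu_p$ for $r\le p$. Hence $\cL^+\subset\cL_r^C$ for these
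$r$, and $\sigma$ acts continuously on $\cL^+$. Since
$v(\gamma w)\ge\nu_1(w)$, the map $\gamma$ extends to $\cL^+$. Its
kernel is $\xi\cL^+$. Indeed, an element of the kernel is a limit of
elements of $\xi A_C[1/p]$, and division by $\xi$ is continuous for
$\nu_p$. Put
$$S=\{w\in\cL^+\mid\nu_p(w)\ge0\},\qquad S^1=S\cap\ker\gamma .$$
These are $p$-adically complete, and a power of $t_1$ lies in $pS$.
Since $n\ge pv(n)$, we have $\xi^n/n\in S^1$ for all $n\ge1$.

\begin{Lem}\label{L1.1}
Let $1<r<p$. Then $\bt$ is a unit of $\cL_r^C$, with
$\nu_r(\bt)=p/(p-1)$ and $\nu_r(\bt/\mu-1)>0$. The series $\xi/\bt$
also belongs to $\cL_{r/p}^C$. The series $1/\bt-1/\mu-1/2$ is
positive, and $1/\mu$ has the same expansion in $\cL_r^C$ and in
$W(C^\flat)$.
\end{Lem}

\begin{proof}
Let $1/p<s<p$. Write $\mu_1=\sum p^n[x_n]$. Then $v(x_0)=1/(p-1)$, and
$x_0$ divides $x_n^{p^n}$. So $\mu_1=[x_0](1+y)$ with $y\in pW(C^\flat)$
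and $\nu_s(y)\ge s-1/p>0$. Thus $1/\mu_1$ is given by the same geometric
series in $W(C^\flat)$ and in all $\cL^C_s$. The same argument applies
to $1/\xi$ for $s>1$. Also $\nu_s(\mu)\ge\min(1,s)+1/(p-1)$, with
equality for $s>1$. As $v(n+1)\le n/(p-1)$, we get for $n\ge1$
$$\nu_s\Big(\frac{\mu^n}{n+1}\Big)\ge
\frac n{p-1}\big((p-1)\min(1,s)+1-s\big)>0 .$$
So $\bt/\mu=1-\mu y'$ with $y'=\frac12-\frac\mu3+\cdots$ and
$\nu_s(\mu y')>0$. Hence $\xi/\bt=\mu_1^{-1}\sum_{n\ge0}(\mu y')^n$ lies
in every $\cL_s^C$. Finally $1/\bt-1/\mu=y'\sum_{n\ge0}(\mu y')^n$, and
$\mu$ is positive.
\end{proof}

\subsection{Principal parts}
Put $\cP=W_M(C^\flat)/W_M(\m_{C^\flat})$. Through $\HH$ we regard its
elements as series modulo $p^M$ with exponents $\le0$. For
$w\in W_M(K^\flat)$ let $\chi_w:\Gamma_K\to\Z/p^M$ be the character
$\tau\mapsto\tau y-y$, where $y\in W_M(C^\flat)$ and $\sigma y-y=w$.

\begin{Lem}\label{L1.2}
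{\rm a)} If $w\in\cL_r^C$ and $\nu_r(w)>-r$, then $w_-$ has
coefficients in $W(\bar\kappa)$, and $\pp(w):=w_-\bmod p^M$ belongs to
$\cP$. The map $\pp$ is $\Z_p$-linear and $\Gamma_K$-equivariant, and it
vanishes when $\nu_r(w)>(M-1)r$. If $w\in\cL_r$, then
$\pp(w)$ comes from $W_M(K^\flat)$.

{\rm b)} If $w\in W_M(K^\flat)$, $y\in\cP$ and $\sigma y-y=w$ in $\cP$,
then $\chi_w(\tau)=\tau y-y$.
\end{Lem}

\begin{proof}
a) If $\nu_r(w)>(j-1)r$ and $a\le0$, then $v(c_a)\ge j$. This gives the
integrality and the vanishing. So $\pp$ is locally constant, and we may
assume $w=\sum p^n[x_n]\in A_C[1/pt_1]$. By \eqref{E1.1}, $v(x_n)>0$
for $n<0$. Hence $\pp(w)$ is the class of $\sum_{n\ge0}p^n[x_n]$, and
the other claims follow.

b) The map $\sigma-1$ is bijective on $W_M(\m_{C^\flat})$, so $y$ lifts
to a solution in $W_M(C^\flat)$. Also $\Z/p^M$ injects into $\cP$.
\end{proof}

\section{The Witt symbol and the field-of-norms functor}\label{S2}

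\subsection{The Witt symbol}
We use the following results of Kato \cite{Ka1}; see also \cite{Ku}.
For an $N$-dimensional local field $L$ there is an isomorphism
$\inv_L:H^{N+1}(L,\Z/p^M(N))\to\Z/p^M$ such that
$\chi(\rec_L\beta)=\inv_L(\chi\cup\beta)$. The symbol of a system of
local parameters acts as Frobenius on the extensions coming from the
last residue field. For $L'/L$ finite, $\rec_L\circ N_{L'/L}$ is the
restriction of $\rec_{L'}$.

For $L=\cF$ the above cohomology group is the quotient of
$W_M(\cF)\otimes(\cF^*)^{\otimes N}$ by the elements
$w\otimes b_1\otimes\dots\otimes b_N$ of three kinds:

(i) $b_i=b_j$ for some $i\ne j$;

(ii) $w=(0,\dots,0,b_1,0,\dots,0)$;

(iii) $w\in(\sigma-1)W_M(\cF)$.

\noindent In case (ii), $b_1$ is a norm from the cyclic extension cut
out by $\chi_w$. The invariant of
$w\otimes b_1\otimes\dots\otimes b_N$ is given by the Witt--Parshin
formula
$\Tr\Res(\sigma^{M-1}(w)\,\dlog\hat b_1\wedge\dots\wedge\dlog\hat b_N)$;
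cf.\ \cite[\S2.2]{AJ}.

For $w\in W_M(K^\flat)$ we have $\chi_w=\chi_{\sigma^n(w_-)}$, and
$\sigma^n(w_-)\in W_M(\cF)$ for $n\gg0$. Therefore
\begin{equation}\label{E2.1}
\chi_w(\rec_\cF\beta)=[w,\beta)_M .
\end{equation}

\subsection{Compatibility of class field theories}
We recall from \cite{Sch} that $O_\cF$ is the projective limit, under
$p$-th powers, of the rings $O_{F_n}/\{v\ge c\}$. The $n$-th component
of $b\in O_\cF$ is the class of $(b^{1/p^n})^\sharp$, where
$b^\sharp=\gamma([b])$. If $E$ is a finite extension of some $F_n$, the
composita $E_n$ form an SDR tower. Its field of norms is the extension
of $\cF$ that corresponds to $EF_\infty/F_\infty$.

Say that a sequence $b^{(n)}\in F_n^*$ \emph{approximates} $b\in\cF^*$ if
$$\liminf_n\ v\big(b^{(n)}/(b^{1/p^n})^\sharp-1\big)>0 .$$
For $b\in O_\cF$, lifts of the components of $b$ form such a sequence,
because $v(b)/p^n\to0$. The notion is multiplicative, so every
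$b\in\cF^*$ has an approximating sequence. If $\beta$ is written as a sum
of symbols, let $\beta^{(n)}\in K_N(F_n)$ be obtained by approximating
all the entries.

\begin{Prop}\label{P2.1}
Let $\chi:\Gamma_K\to\Z/p^M$ be a character, extended to $\Gamma_{F_n}$
for large $n$. Then
$\chi(\rec_{F_n}\beta^{(n)})=\chi(\rec_\cF\beta)$ for $n\gg0$.
\end{Prop}

\begin{proof}
Let $\cE/\cF$ and $E_n/F_n$ be the cyclic extensions cut out by $\chi$.
Their Galois groups are identified for $n\gg0$. Choose $y\in O_\cE$ with
nonzero trace. Then $v(\Tr_{E_n/F_n}y^{(n)})\to0$. The polynomial
$N_{E_n/F_n}(1+Xy^{(n)})$ is integral and has this trace as its linear
coefficient. By Hensel's lemma, every element of
$1+(\Tr_{E_n/F_n}y^{(n)})^2\m_{F_n}$ is a norm. So a sequence approximating $1$
consists of norms for $n\gg0$.

It follows that
$$w\otimes b_1\otimes\dots\otimes b_N\longmapsto
\big(\inv_{F_n}(\chi_w\cup\{b_1^{(n)},\dots,b_N^{(n)}\})\big)_n$$
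is a well-defined homomorphism to $\prod_n\Z/p^M\big/\bigoplus_n\Z/p^M$.
It clearly kills (iii). It kills (ii), because norms of an approximating
sequence approximate the norm. It kills (i), because
$\{b,b\}=\{b,-1\}$. This element has order at most $2$, and for $p=2$
the constant sequence $-1$ approximates $1$.

So the homomorphism factors through $\inv_\cF$. Take $\alpha\in W_M(k)$
of trace $1$. The element
$\alpha\otimes\bar t_1\otimes\dots\otimes\bar t_N$ has invariant $1$.
It is sent to the constant sequence $1$, since $\pi_i^{(n)}$
approximates $\bar t_i$.
\end{proof}

\begin{Cor}\label{C2.2}
If $x\in G(\m_{F_\infty})$, then
$(x,\beta)_M^{F_\bullet}=(x,\beta^{(n)})_M^{F_n}$ for $n\gg0$. If $x$ and
the points of $G[p^M]$ are defined over $F$, this equals
$(x,N_{F_n/F}\beta^{(n)})_M^F$.
\end{Cor}

The map $\mathcal N_{\cF/F}$ of \cite[\S4]{AJ} is the limit of these
norms. So our symbol agrees with the one studied there.

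\section{Quasi-logarithms and periods}\label{S3}

\subsection{Quasi-logarithms}\label{S3.1}
Let $R$ be $A$, or $\fS$ if the tower is very special. Its maximal ideal
$\fM$ is the radical of $(p,t_1)$. By Lazard's theorem \cite{Ha}, $G$
lifts to a law $\hat G$ over $R$.

Let $E$ be a $p$-torsion free, $(p,t_1)$-adically complete $R$-module.
An \emph{$E$-valued quasi-logarithm} is a series
$g\in E[1/p][[X_1,\dots,X_d]]$ without constant term whose linear term
and coboundary $g(X+_{\hat G}X')-g(X)-g(X')$ have coefficients in $E$.
We write $\equiv$ for congruence modulo $E[[X]]$. Let $D$ be the module
of $R$-valued quasi-logarithms modulo $\equiv$. A \emph{frame} is a
column $m=\binom l{m'}$ of $h$ quasi-logarithms that generate $D$.

Differentiating the coboundary at $X'=0$ shows that the partial
derivatives of $g$ are integral. So the homogeneous part of degree $n$
becomes integral after multiplication by $n$. As $p^n/n\in p\Z_p$,
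Taylor's formula gives
\begin{equation}\label{E3.1}
g(u)-g(u')\text{ is integral and divisible by $p$ if }u\equiv u'\bmod p .
\end{equation}
Here $u,u'$ may be integral series without constant term, or points of
$\n_C^d$. It follows that $\Delta$ preserves $R$-valued quasi-logarithms,
and that the entries of $l_i:=\Delta^il/p$, $i\ge1$, are
quasi-logarithms.

We use one classical fact. For a formal group of height $h$ over
$W(\kappa)$, the analogous module $D_0$ is free of rank $h$, and the
entries of the logarithm are part of a basis
(\cite[Theorem 5.3.3]{Kz}; cf.\ \cite[Ch.~III]{Fo}).

\begin{Prop}\label{P3.1}
There is a frame whose part $m'$ consists of entries of
$l_1,\dots,l_h$. For any frame $m$:

{\rm a)} every $E$-valued quasi-logarithm is $\equiv qm$ for a row
$q\in E^h$;

{\rm b)} $m\equiv B\binom{\Delta l/p}{\Delta m'}$ for some $B\in M_h(R)$.
\end{Prop}

\begin{proof}
Let $\Lambda=R[[\Delta]]$, with $\Delta a=\sigma(a)\Delta$. Suppose that
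a quasi-logarithm $g$ is integral in degrees $<n$. Its part $g_n$ of
degree $n$ then has $g_n(X+X')-g_n(X)-g_n(X')$ integral. Comparing
binomial coefficients, we see that $g_n$ is integral unless $n=p^i$, and
then $g_n\equiv p^{-1}\sum_ac_aX_a^{p^i}$ with $c_a\in E$. By induction on $n$,
$$g\equiv\sum_{i\ge1}c_il_i=c\,l_1,\qquad
c=\sum_{i\ge1}c_i\Delta^{i-1}\in E[[\Delta]]^d .$$
In particular $l\equiv\sum_{i\ge1}a_il_i$ with $a_i\in M_d(R)$. Hence
$pl_1\equiv Vl_1$, where $V=\sum_{i\ge1}\sigma(a_i)\Delta^i$. If
$c\in\Lambda^d$ and $cl_1$ is integral, the lowest coefficient of $c$ is
divisible by $p$. It can be removed by subtracting a multiple of $p-V$.
Therefore
\begin{equation}\label{E3.2}
D=\Lambda^d/\Lambda^d(p-V).
\end{equation}

The constant term map $R\to W(\kappa)$ commutes with $\sigma$, and the
same argument applies over $W(\kappa)$. So
$D_0/p=\kappa[[\Delta]]^d/\kappa[[\Delta]]^d\,\bar V$ has dimension $h$
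and is killed by $\Delta^h$. Hence the congruence
$b\bar V\equiv\Delta^h\bmod\Delta^{h+1}$ has a matrix solution $b$ over
$\kappa$. It is a linear system in the coefficients of $b$, so it has a
solution over $R/\fM$. Lifting $b$, we get
$$b(V-p)=\eta+U\Delta^h,$$
where $U\in GL_d(\Lambda)$, and $\eta$ has degree $<h$ and coefficients
in $\fM$. Let $I$ be the ideal generated by $p$, $t_1$ and the entries of
these coefficients. It is $\sigma$-stable and defines the
$(p,t_1)$-adic topology. The matrix $\eta'=-U^{-1}\eta$ has coefficients
in $I$, and $\Delta^hl_1\equiv\eta'l_1$.

Replace $\Delta^h$ by $\eta'$ repeatedly. Since $E$ is complete, every
$c\in E[[\Delta]]^d$ can be written as $c'+q'(\Delta^h-\eta')$ with
$\deg c'<h$. So every $E$-valued quasi-logarithm is congruent to an
$E$-linear combination of the entries of $l_1,\dots,l_h$. This proves a).

The same division shows that $\Lambda^d\Delta^h$ maps into $ID$. By
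\eqref{E3.2}, $D\otimes_R\kappa=D_0/p$. Thus $D/\fM D$ has dimension $h$,
and the entries of $l$ are independent in it. Nakayama's lemma now gives
the required frame. If $d=1$, then $\bar V$ has order $h$, so $l$ and
$l_h$ are proportional in $D/\fM D$. In that case $(l,l_1,\dots,l_{h-1})$
is a frame.

For b), note that $l_{i+1}=\Delta l_i$ is congruent to a combination of
the entries of $\Delta m$, and that $\Delta l=pl_1$. So the entries of
$\Delta l/p$ and $\Delta m'$ generate $D$.
\end{proof}

By a), a frame over $\fS$ is also a frame over $A$.

For $y\in\n_C^d$, the series $m(y)$ converges in $\cL^+$. By
\eqref{E3.1}, $\sigma(m(y))-(\Delta m)(y)\in pA_C^h$. Hence $\ell_G(y)$ is
integral. It is also positive, so $\ell_G(y)\in\n_C^h$. The map $m$ is
additive on $\hat G(\n_C)$ modulo $\n':=0^d\oplus\n_C^{h-d}$.

\subsection{Periods}
Let $\tilde x=(x_n)_{n\ge0}$ be a sequence in $G(\m_C)$ with
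$[p]x_{n+1}=x_n$. Choose lifts $\hat x_n\in\n_C^d$. Since $[p^j]$ maps
$(\xi A_C)^d$ into $(\xi(p,\xi)^j)^d$, the limits
$x_n^*=\lim_j[p^j]\hat x_{n+j}$ exist and do not depend on the choices.
They lift $x_n$, and $[p]x_{n+1}^*=x_n^*$. As
$p\,m(x_{n+1}^*)-m(x_n^*)\in\n'$, we can define
$$\lambda(\tilde x)=\lim_np^nm(x_n^*)\in m(x_0^*)+\n' .$$
The map $\lambda$ is additive and $\Gamma_K$-equivariant. Moreover
$\varphi\lambda(\tilde x)=\lambda(\tilde x)$, because
$p^n\ell_G(x_n^*)\to0$.

\begin{Lem}\label{L3.2}
Let $\hat x\in\n_C^d$ lift $x_0$, and put $Y=m(\hat x)-\lambda(\tilde x)$.
Then $\nu_p(Y)>0$, the first $d$ entries of $Y$ are killed by $\gamma$,
and $Y-\varphi Y=\ell_G(\hat x)$.
\end{Lem}

\begin{proof}
We have $Y\in m(y)+\n'$, where
$y=\hat x-_{\hat G}x_0^*\in(\xi\n_C)^d$. Thus $\gamma(l(y))=0$ and
$\nu_p(y)>1$. The part of degree $n$ of $m(y)$ has valuation at least
$n\nu_p(y)-pv(n)\ge n(\nu_p(y)-1)$. The last claim follows from
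$\varphi\lambda=\lambda$.
\end{proof}

Let $T$ be the Tate module of $G$, that is, the set of $\tilde x$ with
$x_0=0$. Taking $\hat x=0$ shows $\lambda(T)\subset S^h$, so $\lambda$ is
$\Z_p$-linear on $T$. Choose a basis $\tilde o_j$ of $T$ whose $M$-th
components are the $o_j$. Let $P$ be the matrix with columns
$\lambda(\tilde o_j)$.

\begin{Prop}\label{P3.3}
There is a $Q\in M_h(S)$ with $QP=\bt\cdot1$ whose last $h-d$ columns
are killed by $\gamma$.
\end{Prop}

\begin{proof}
By Cartier duality \cite[\S4]{Ta}, every linear form $\alpha:T\to\Z_p$
is induced by a homomorphism $\phi:G\to\hat{\mathbb G}_m$ over $O_C$.
Here $\Z_p(1)$ is trivialised by $\varepsilon$. Lift the series $\phi$ to
$\hat\phi\in A_C[[X]]$ with $\hat\phi(0)=1$, and let $q_0X$ be its linear
term. The coboundary of $\log\hat\phi$ is the logarithm of a series
congruent to $1$ modulo $\xi$. So it has coefficients in $S^1$. Also
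$\gamma(\log\hat\phi-q_0l)=0$. Hence $\log\hat\phi-q_0l$ is an
$S^1$-valued quasi-logarithm. By Proposition \ref{P3.1},
$$\log\hat\phi-qm\in S[[X]]\quad\text{for some }q\in(q_0,0)+(S^1)^h .$$
Let $\tilde x\in T$. Then
$\hat\phi(x_n^*)\in[\varepsilon^{\alpha(\tilde x)/p^n}](1+\xi A_C)$.
Therefore $q\,m(x_n^*)\in\alpha(\tilde x)\bt/p^n+S$. Multiplying by $p^n$
and passing to the limit gives $q\lambda(\tilde x)=\alpha(\tilde x)\bt$.
Now let $\alpha$ run through the basis dual to $(\tilde o_j)$.
\end{proof}

By Lemma \ref{L1.1}, for $1<r<p$ we obtain
\begin{equation}\label{E3.3}
P\in GL_h(\cL_r^C),\qquad\nu_r(P^{-1})\ge-p/(p-1).
\end{equation}
If $q\in R^h$ and $qm\equiv0$, then $qP=0$ by the definition of
$\lambda$, so $q=0$. Thus a frame is a basis of $D$, and $B$ is unique.

\section{Applications to the Hilbert symbol}\label{S4}

\subsection{Proof of Theorem \ref{T1}}
Choose $\tilde x$ with $x_0=x$. For $\tau\in\Gamma_K$ define
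$\chi(\tau)\in\Z_p^h$ and $\rho(\tau)\in GL_h(\Z_p)$ by
$$\tau\tilde x-\tilde x=\sum_j\chi_j(\tau)\tilde o_j,\qquad
\tau P=P\rho(\tau).$$
Then $\rho\equiv1\bmod p^M$, and $(x,\beta)_M^{F_\bullet}$ has coordinates
$\chi(\rec_\cF\beta)\bmod p^M$. By \eqref{E2.1} it suffices to prove
\begin{equation}\label{E4.1}
\chi\equiv\chi_{\pp(w)}\bmod p^M .
\end{equation}

Let $Y$ be as in Lemma \ref{L3.2}. Apply the same lemma to $\hat o_j$ and
the sequence $p^{-M}\tilde o_j$, which starts with $o_j$. This gives
columns forming a matrix $Y'$ with $\cV=P+p^MY'$. Put
$$z=P^{-1}Y,\qquad Z=P^{-1}Y',\qquad U=1+p^MZ,\qquad
\text{so that }\cV=PU .$$
There is an $\epsilon>0$ such that, for all $r\in(1,p)$, we have
$\nu_r\ge\epsilon$ on $Y$, $Y'$, $\ell_G(\hat x)$ and all
$\ell_G(\hat o_j)$. Fix $r\in(1,p)$ with $r>p-\epsilon$. By \eqref{E3.3},
\begin{equation}\label{E4.2}
\nu_r(z),\ \nu_r(Z)\ \ge\ \epsilon-\frac p{p-1}\ >\ -r .
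\end{equation}
So $\nu_r(U-1)>(M-1)r\ge0$, and $U$ is invertible. Hence $\cV$ is
invertible over $\cL_r^C$, and therefore over $\cL_r$, with
\begin{equation}\label{E4.3}
\nu_r(\cV^{-1})\ge-p/(p-1).
\end{equation}
Thus $w_0$ satisfies the bound \eqref{E4.2} as well. Since
$J_0-1=-p^M\cV^{-1}(\ell_G(\hat o_j))_j$, we have
$\nu_r(J_0-1)>(M-1)r$.

By Lemma \ref{L3.2} and Proposition \ref{P3.3}, $\gamma(QY)=0$. So
$z=(QY/\xi)(\xi/\bt)$ with $QY/\xi$ over $\cL^+$. By Lemma \ref{L1.1},
$z$ has entries in $\cL_{r/p}^C$, so $\sigma z$ has entries in $\cL_r^C$.
The same holds for $Z$. From $\varphi P=P$ we get $\varphi Y=P\sigma z$
and $\varphi\cV=P\sigma U$. Also $\tau Y=Y-P\chi(\tau)$ and
$\tau\cV=\cV$. Altogether,
\begin{equation}\label{E4.4}
\begin{aligned}
\sigma U&=UJ_0,& z-\sigma z&=Uw_0,\\
\tau U&=\rho(\tau)^{-1}U,\qquad&\tau z&=\rho(\tau)^{-1}(z-\chi(\tau)).
\end{aligned}
\end{equation}

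\emph{The case $p>2$.} Here $2p/(p-1)\le p$, so
$$\nu_r(Uw_0-w_0)=\nu_r(p^MZw_0)\ge Mr+2\epsilon-p>(M-1)r .$$
By Lemma \ref{L1.2}a) and \eqref{E4.4}, the element $y=-\pp(z)$
satisfies $\sigma y-y=\pp(w_0)$ and $\tau y-y=\chi(\tau)$. Lemma
\ref{L1.2}b) gives \eqref{E4.1}.

\emph{The case $p=2$.} Put $\theta=\nu_r(J_0-1)>(M-1)r$ and
$\theta'=\nu_r(w_0)>-r$. If $J_0=1$ or $w_0=0$, use any large number
instead. We claim that
\begin{align*}
\nu_r(J_n-1)&\ge\theta,&\nu_r((J_n)_+)&\ge(n+1)\theta,\\
\nu_r(w_n)&\ge\theta',&\nu_r((w_n)_+)&\ge\theta'+n\theta .
\end{align*}
This is clear for $n=0$. Suppose it holds for $n$. Then
$\nu_r(\Theta_n)\ge(n+1)\theta$ and $\nu_r(y_n)\ge\theta'+n\theta$. Since
$\Theta_n-\sigma\Theta_n=(J_n)_+$, the recursion gives
$$\nu_r(J_{n+1}-(J_n)_-)\ge(n+2)\theta,\qquad
\nu_r(w_{n+1}-(w_n)_-)\ge\theta'+(n+1)\theta ,$$
and the claim follows for $n+1$. So $J_n$ and $w_n$ converge over $\cL_r$
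to limits $J_\infty$ and $w_\infty$ with no positive part, and
$\nu_r(w_\infty-(w_n)_-)\ge\theta'+(n+1)\theta$. Hence
$\pp(w_n)=w_\infty\bmod p^M$ as soon as $(n+1)\theta\ge Mr$. For $M\ge2$
this holds with $n=1$.

Put $U_0=U$, $z_0=z$ and
$$U_{n+1}=U_n(1-\Theta_n)^{-1},\qquad z_{n+1}=z_n-U_ny_n .$$
We have $w_{n+1}=(1-\Theta_n)(w_n-y_n+J_n\sigma y_n)$, and $\Gamma_K$
fixes $\Theta_n$ and $y_n$. So all four relations \eqref{E4.4} pass from
$(U_n,z_n,J_n,w_n)$ to $(U_{n+1},z_{n+1},J_{n+1},w_{n+1})$. They
therefore hold in the limit, where $\nu_r(U_\infty-1)>(M-1)r$ and
$\nu_r(z_\infty)>-r$.

Let $U'$ be the positive part of $U_\infty$, taken over $\cL_r^\HH$.
Since $J_\infty$ has no positive part, $\sigma U_\infty=U_\infty J_\infty$
gives
$$U'=-\Sigma\big((U'(J_\infty-1))_+\big).$$
Thus $\nu_r(U')\ge\nu_r(U')+\theta$, and $U'=0$. So $U_\infty$ and
$w_\infty$ have integral coefficients, and $U_\infty\equiv1\bmod p^M$. It
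follows that $y=-\pp(z_\infty)$ satisfies $\sigma y-y=w_\infty\bmod p^M$
and $\tau y-y=\chi(\tau)$. Lemma \ref{L1.2}b) gives \eqref{E4.1}. \qed

\subsection{Proof of Theorem \ref{T2}}
Choose $\varepsilon$ with $(\varepsilon^{1/p^M})^\sharp=\zeta$, and
choose $x^\flat\in O_{C^\flat}^*$ with $(x^\flat)^\sharp=\gamma(u)$. Write
$$u=[x^\flat](1+\xi a),\qquad\hat\zeta=[\varepsilon^{1/p^M}](1+\xi b),
\qquad a\in A_C,\ b\in\n_C .$$
Define $\chi$ and $\rho$ by $\tau x^\flat=x^\flat\varepsilon^{\chi(\tau)}$
and $\tau\varepsilon=\varepsilon^{\rho(\tau)}$. We must show that
$\chi\equiv\chi_w\bmod p^M$. Abbreviate $\ell=\ell(u)$ and
$\delta=\delta(u)$.

Let $r<p$ be close to $p$, and put $z=\log(1+\xi a)/\bt$. Since
$\log(1+\xi a)\in S^1$, the argument for \eqref{E4.4} gives
\begin{equation}\label{E4.5}
\nu_r(z)\ge-\tfrac p{p-1},\qquad z-\sigma z=\ell/\bt,\qquad
\tau z=\rho(\tau)^{-1}(z-\chi(\tau)).
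\end{equation}
We have $\xi^p\equiv\mu^{p-1}\bmod p$, so
$(1+\xi b)^p\equiv1+\mu^{p-1}b^p\bmod p$. Raising this to the power
$p^{M-1}$ and using $1+H=[\varepsilon](1+\xi b)^{p^M}$, we find
\begin{equation}\label{E4.6}
H\equiv\mu+p^{M-1}\mu^{p-1}b^p\mod(p^M,\ \mu^2\n_C).
\end{equation}

Suppose $p>2$. Then $\nu_r(z)>-r$, and \eqref{E4.6} shows that
$1/H\equiv1/\mu$ modulo $W_M(\m_{C^\flat})$. By Lemma \ref{L1.1} and
\eqref{E4.5}, $y=-\pp(z)$ satisfies $\sigma y-y=\ell/H+\ell/2$ and
$\tau y-y=\chi(\tau)$ in $\cP$. Lemma \ref{L1.2}b) finishes this case.

From now on $p=2$. Then $\xi^2=2\xi+\mu$ and $\sigma\xi=2+\mu$. Direct
expansion gives
\begin{equation}\label{E4.7}
(1+\xi a)^2\,\delta=\sigma a-\xi(a+a^2)+\mu\,\frac{\sigma a-a^2}2 .
\end{equation}
The same identity holds for $b$ and $\delta':=\delta(\hat\zeta)$. Also
$\ell=-\frac12\log(1+2\delta)\equiv\delta+\delta^2\bmod2$. In particular,
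the second summand of $w$ lies in $A$.

In $z=-\sum_{n\ge1}(-\xi a)^n/(n\bt)$, every term with $n\ne2$ has
valuation at least $n-rv(n)-2>-r$. Moreover $\nu_r(\xi^2/\bt-1)>0$, and
$\delta\equiv a^2$ modulo the maximal ideal by \eqref{E4.7}. Hence
$\nu_r(z+\delta/2)>-r$. Put $y_0=-\pp(z+\delta/2)$ and
$s=(\rho(\tau)-1)/2^M$. By Lemma \ref{L1.1} and \eqref{E4.5}, in $\cP$ we have
$$\sigma y_0-y_0=\frac\ell\mu+\frac{\ell+\delta-\sigma\delta}2,\qquad
\tau y_0-y_0=\chi(\tau)+2^{M-1}s\delta .$$
By \eqref{E4.6}, $1/\mu\equiv(1+2^{M-1}b^2)/H$ modulo
$W_M(\m_{C^\flat})$. So the first right-hand side equals
$w+2^{M-1}(\ell b^2+\vartheta)/H$. It therefore suffices to find
$y_1\in C^\flat$ such that
\begin{equation}\label{E4.8}
y_1^2+y_1\equiv(\ell b^2+\vartheta)/H,\qquad\tau y_1-y_1\equiv s\delta .
\end{equation}
Here and below we compute in $C^\flat$, and $\equiv$ is congruence
modulo $\m_{C^\flat}$. Indeed, Lemma \ref{L1.2}b) then applies to
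$y_0+2^{M-1}y_1$.

In $C^\flat$ we have $\mu=\xi^2$. Put $Z=b/\xi$ and
$$y_1=\delta\,(Z+\delta'H^{-1/2}).$$
From $\tau(1+\xi b)=(1+\xi b)\varepsilon^{-s}$ and $Z=\xi b/\mu$ we get
$\tau Z\equiv Z+s$. As $\delta$, $\delta'$ and $H$ come from $K^\flat$,
the second relation in \eqref{E4.8} follows. Identity \eqref{E4.7} for
$b\in\n_C$ gives
$$\delta'/\mu\equiv Z^2+Z+bZ,\qquad\delta'/\xi\equiv bZ .$$
If $M\ge2$, then $H\in\mu(1+\mu\m_{C^\flat})$ by \eqref{E4.6}. So
$y_1\equiv\delta(1+b)Z$, and
$$(\ell b^2+\vartheta)/H\equiv(\delta+\delta^2)Z^2+\delta(Z^2+Z+bZ)
+\delta^2b^2Z^2\equiv y_1^2+y_1 .$$
If $M=1$, then $H\in\mu(1+b)^2(1+\mu\m_{C^\flat})$. So
$y_1\equiv\delta Z/(1+b)$, and
$$(\ell b^2+\vartheta)/H\equiv
\frac{\delta^2Z^2+\delta(1+b)Z}{(1+b)^2}\equiv y_1^2+y_1 .$$
This proves \eqref{E4.8} and the theorem. \qed

\section{Vostokov's pairing for formal groups}\label{S5}

We work in the setting of Theorem \ref{T3}, with $p>2$ until Subsection
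\ref{S5.4}. Let $\cR^+\subset\cR$ be the closures of $\fS[1/p]$ and
$\fS[1/pt_1]$ in $\cL_r$. By Subsection \ref{S1.1}, $\cV^{-1}$ has entries
in $\cR$. Differential forms are written in the basis $\dlog t_i$, and a
form is \emph{integral} if its coefficients lie in $\fS$. The residue
extends by continuity to forms over $\cR$, and it kills exact forms.

\subsection{The connection}
Differentiating the coboundary shows that $\dd$, applied to
coefficients, preserves quasi-logarithms. So it induces an integrable
connection on the free module $D$. Using the basis $m$, regard a column
$y$ over $\cR^+$ as a linear map $D\to\cR^+$. Then $\nabla$ is the dual
connection. By Proposition \ref{P3.1}b), $\Delta D$ spans $D[1/p]$, and
$\varphi$ is characterised by
\begin{equation}\label{E5.1}
(\varphi y)(\Delta g)=\sigma(y(g)),\qquad g\in D .
\end{equation}
Since $\dd$ commutes with $\Delta$, we have $\nabla\varphi=\varphi\nabla$.

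For $\hat x\in(t_1\fS)^d$,
$$\nabla(m(\hat x))=(\dd m-\Pi m)(\hat x)+
\sum_a\frac{\partial m}{\partial X_a}(\hat x)\,\dd\hat x_a$$
is $t_1$ times an integral form. On integral $1$-forms $\sigma$ is
divisible by $p$. So $\nabla\varphi(m(\hat x))$ and $\Omega$ are
integral.

\begin{Lem}\label{L5.1}
If $\Xi$ is a column of integral $(N-1)$-forms, then
$\Res(\cV^{-1}\nabla\Xi)\equiv0\bmod p^M$.
\end{Lem}

\begin{proof}
We have
$\cV^{-1}\nabla\Xi=\dd(\cV^{-1}\Xi)+\cV^{-1}\nabla\cV\wedge\cV^{-1}\Xi$,
and $\nabla\cV$ is divisible by $p^Mt_1$. By \eqref{E4.3}, the last term
has valuation at least $Mr+v(\bar t_1)-p$. This exceeds $(M-1)r$ when
$r$ is close to $p$.
\end{proof}

\subsection{Change of Frobenius}\label{S5.2}
Let $\cU=\fS[1/t_1]^*$, and let $\cU_0\subset\fS^*$ consist of the
elements mapping to units of the rank $N$ valuation ring of $F$. Then
$\cU=t_1^{\Z}\cdots t_N^{\Z}\,\cU_0$. In this subsection we assume that
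$u_i\in t_i\,\cU_0$ for all $i$.

The $\gamma(u_i)$ are local parameters of $F$. They define another very
special tower, with a ring $\fS'$ in variables $t_i'$. We use the
standard invariance under change of local parameters
(\cite{Zh}, \cite[\S2.1]{AJ}). The substitution $t_i'\mapsto u_i$
identifies $\fS'$ with $\fS$, compatibly with $\gamma$ and $\Res$. It
preserves $\nu_r$, because $u_1\in t_1\fS^*$. The Frobenius of $\fS'$
becomes the lift $\sigma'$ with $\sigma'u_i=u_i^p$. The frame $m$ and the
matrix $\cV$ do not depend on the Frobenius. Let $\Delta'$ and
$\varphi'$ be the operators attached to $\sigma'$.

In the new tower, the norm of $\{\gamma(u_1)^{1/p^n},\dots,
\gamma(u_N)^{1/p^n}\}$ is $\{\gamma u_1,\dots,\gamma u_N\}$, by the
projection formula. Put $y=m(\hat x)$ and
$\omega=\omega_1\wedge\dots\wedge\omega_N$. By Theorem \ref{T1} and
Corollary \ref{C2.2}, the Hilbert symbol in Theorem \ref{T3} has
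coordinates
\begin{equation}\label{E5.2}
\Tr\Res\big(\cV^{-1}(y-\varphi'y)\,\omega\big).
\end{equation}

\begin{Prop}\label{P5.2}
$\Omega-(y-\varphi'y)\,\omega=\nabla\Xi$ for an integral $\Xi$.
\end{Prop}

\begin{proof}
Put $f_i=\ell(u_i)$, so that $\dd f_i=\omega_i-\eta_i$. Let $\partial_i$
and $\nabla_i$ be the components of $\dd$ and $\nabla$ in the basis
$\omega_i$. Below, $n$ runs over multi-indices and $1_i$ is the $i$-th
unit vector. On $\fS$ we have
$$\sigma'=\sum_n\frac{(pf)^n}{n!}\,\sigma\partial^n ,$$
since both sides are Frobenius lifts that agree on the $p$-basis $(u_i)$.
This identity extends to $\cR^+$, and it gives
$\Delta'=\sum_n\frac{(pf)^n}{n!}\Delta\partial^n$ on $D$. By \eqref{E5.1}
and the Leibniz rule,
$$\varphi'y=\sum_n\frac{f^n}{n!}\Psi_n,\qquad
\Psi_n:=p^{|n|}\varphi(\nabla^ny).$$
We have $\nabla\Psi_n=\sum_j\Psi_{n+1_j}\eta_j$. For $n\ne0$ the column
$\nabla^ny$ is integral, so $\Psi_n\in p^{|n|-1}\fS^h$. Define
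$$S_i=\sum_{n_1=\dots=n_i=0}\frac{f^n}{n!}\Psi_n,\qquad
I_i=\sum_{n_1=\dots=n_{i-1}=0}\frac{f^{n+1_i}}{(n+1_i)!}\Psi_n ,$$
and $\alpha_i=\eta_1\wedge\dots\wedge\eta_{i-1}\wedge\omega_{i+1}\wedge
\dots\wedge\omega_N$. Thus $S_0=\varphi'y$ and $S_N=\Psi_0=\varphi y$.

In $\nabla I_i$, the terms with $\eta_j$ and $\dd f_j$ for $j>i$ combine
to a multiple of $\omega_j$. For $j<i$ only $\eta_j$ occurs. For $j=i$ we
get $(S_{i-1}-S_i)\eta_i+S_{i-1}\dd f_i$. Hence
$$\nabla I_i\wedge\alpha_i=(S_{i-1}\omega_i-S_i\eta_i)\wedge\alpha_i .$$
With $\eta=\eta_1\wedge\dots\wedge\eta_N$, the following sums telescope:
\begin{align*}
\nabla\sum_i(-1)^{i-1}I_i\alpha_i&=\varphi'y\;\omega-\varphi y\;\eta,\\
\nabla\sum_i(-1)^{i-1}f_i\Psi_0\alpha_i&=\varphi y\,(\omega-\eta)
-\sum_i(-1)^if_i\,\nabla\varphi y\wedge\alpha_i .
\end{align*}
Subtracting, we obtain the required identity with
$$\Xi=\sum_i(-1)^{i-1}(I_i-f_i\Psi_0)\,\alpha_i .$$
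This involves only terms with $n\ne0$. As $p$ is odd,
$v((n+1_i)!)\le\lfloor|n|/2\rfloor\le|n|-1$. So the series converges and
$\Xi$ is integral.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}\label{S5.3}
The form $\Omega$ is multilinear in $u_1,\dots,u_N\in\cU$. If
$u_i=u_{i+1}$, only its $i$-th and $(i+1)$-st summands survive. They add
up to
$$\pm\nabla\Big(\tfrac12\ell(u_i)^2\,\nabla\varphi(m(\hat x))\wedge
\eta_1\wedge\dots\wedge\eta_{i-1}\wedge\omega_{i+2}\wedge\dots\wedge
\omega_N\Big).$$
By Lemma \ref{L5.1}, $\Tr\Res(\cV^{-1}\Omega)\bmod p^M$ therefore factors
through $\bigwedge^N\cU$. So does the Hilbert symbol, because $p$ is odd.

The group $\bigwedge^N\cU$ is generated by wedges of distinct $t_i$ and
elements of $\cU_0$. Put each $t_i$ that occurs in the $i$-th place. If
$\epsilon\in\cU_0$ stands in the $j$-th place, write it as
$(t_j\epsilon)/t_j$. This shows that $\bigwedge^N\cU$ is generated by the
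wedges $u_1\wedge\dots\wedge u_N$ with $u_i\in t_i\,\cU_0$. On these the
two sides agree, by \eqref{E5.2}, Proposition \ref{P5.2} and Lemma
\ref{L5.1}. \qed

\subsection{The case $p=2$}\label{S5.4}
Use the rewriting of Subsection \ref{S5.3} together with
$\{a,a\}=\{a,-1\}$. It expresses any element of $K_N(F)$ as an explicit
finite $\Z$-linear combination of symbols $\{\pi_1',\dots,\pi_N'\}$ of
systems of local parameters. Such a symbol is the norm of
$\{(-\pi_1')^{1/2^n},\dots,(-\pi_N')^{1/2^n}\}$ for every $n\ge1$. By
Corollary \ref{C2.2}, its pairing with $x\in G(\m_F)$ is given by Theorem
\ref{T1}b) for the very special tower of $-\pi_1',\dots,-\pi_N'$. So the
Hilbert symbol of $G$ on all of $G(\m_F)\times K_N(F)$ is an explicit
finite sum of residues for $p=2$ as well.

\end{document}
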